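\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\Hlam}{H_{\lambda}}
\newcommand{\Preg}{P_{reg}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\co}{\mathsf{c}}
\newcommand{\si}{\mathsf{s}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The projective heat maps beyond pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le introduced a family $\Hlam$ of polygon iterations which contains Schwartz' projective heat map $H_1$. He proved that convex pentagons converge to the regular class when $\lambda>0$, and conjectured the same for almost all $n$-gons. We disprove this conjecture, even for convex polygons: for every $n\ge18$ there is an interval of positive parameters for which almost no $n$-gon converges to the regular class. For $n\le17$ the regular class is attracting for every $\lambda>0$. We also prove convergence for all fine samplings of a smooth convex curve when $\lambda\in(0,2)\cup[3,\infty)$, and for all convex hexagons when $\lambda=1$.
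\end{abstract}

\maketitle

\section{Introduction}

If we repeatedly replace a polygon by the polygon formed by the midpoints of its sides, then its shape almost always becomes affinely regular. The reason is that this iteration is linear, and it damps the high Fourier modes more strongly than the low ones.

Schwartz found two constructions of the same kind in projective geometry. The pentagram map \cite{S2} intersects consecutive short diagonals. It is integrable and has the Boussinesq equation as its continuous limit \cite{OST}. The projective heat map \cite{S1} selects a projectively natural point on each side, and in experiments it makes polygons regular.

Le \cite{Le} placed both maps in one family. Send four consecutive vertices to $(-1,1)$, $(1,1)$, $(1,-1)$, $(-1,-1)$ by a projective transformation, and pull back the point $(\lambda,0)$. Doing this for all consecutive quadruples of $P$ gives a polygon $\Hlam(P)$. Then $H_0$ is the pentagram map and $H_1$ is the projective heat map. We regard $\Hlam$ as a rational map on the space $\mathfrak P_n$ of projective classes of $n$-gons. The following is the part of \cite[Conjecture 1]{Le} which concerns positive parameters. Its case $\lambda=1$ is due to Schwartz \cite{S1}.

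\begin{conj}[Le]\label{conj}
Let $n\ge5$ and $\lambda>0$. For almost every $P\in\mathfrak P_n$, the iterates $\Hlam^k(P)$ converge to the regular class $\Preg$.
\end{conj}

Schwartz \cite{S1} proved this for $n=5$ and $\lambda=1$, and Kaschner and Roeder \cite{KR} studied the complex dynamics of that case. Le proved that $\Hlam$ takes convex $n$-gons to convex $n$-gons for all $\lambda>0$ \cite[Theorem 1]{Le}; we will use this fact freely. His main theorem states that every convex pentagon converges exponentially to $\Preg$ for every $\lambda>0$. We know of no earlier convergence theorem for $n\ge6$.

Our first result is that Conjecture \ref{conj} is false.

\begin{thm}\label{thm:false}
For every $n\ge18$ there is an open set $U_n\subset(2,3)$, containing $5-3\cos(3\pi/n)$, such that for $\lambda\in U_n$ the set
\[ \{P\in\mathfrak P_n : \Hlam^k(P)\to\Preg\} \]
has measure zero. Every $\lambda\in(2,5/2]$ belongs to $U_n$ for all sufficiently large $n$.
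\end{thm}

The convex classes form an open set, so for these parameters almost every convex $n$-gon fails to converge to $\Preg$. The cause is a linear instability, and $18$ is the exact threshold for it.

\begin{thm}\label{thm:local}
Let $n\ge5$ and $\lambda>0$. If $n\le17$, or if $\lambda\notin(2,3)$, then all eigenvalues of $d\Hlam(\Preg)$ have modulus less than $1$. Hence every class near $\Preg$ converges to $\Preg$ exponentially.
\end{thm}

The instability is weak, so it is easy to miss in a simulation. For $n=18$ and $\lambda=2.4$, the unstable eigenvalues have modulus about $1.00007$.

The next two theorems apply to polygons far from $\Preg$. The first is stated in terms of the flag invariants $x_e,y_e$, which we recall in Section \ref{sec:basic}.

\begin{thm}\label{thm:smooth}
Let $\lambda\in(0,2)\cup[3,\infty)$. There are $\delta>0$ and $n_0$, depending only on $\lambda$, such that every convex $n$-gon with $n\ge n_0$ and
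\[ \sum_e \big(|x_e-\tfrac13|+|y_e-\tfrac13|\big)<\delta \]
converges exponentially to $\Preg$ under $\Hlam$.

In particular, let $\gamma:\RR/\ZZ\to\RR^2$ be any smooth embedding with nowhere vanishing curvature. Then, for all sufficiently large $n$, the polygon with vertices $\gamma(j/n)$ converges exponentially to $\Preg$.
\end{thm}

The second settles a case which is singled out as open at the end of \cite{Le}.

\begin{thm}\label{thm:hex}
Every convex hexagon converges exponentially to $\Preg$ under the projective heat map $H_1$.
\end{thm}

We do not settle Schwartz' case $\lambda=1$ of Conjecture \ref{conj} for any $n\ge6$, nor its convex version for $n\ge7$.

Section \ref{sec:basic} fixes the notation, and Section \ref{sec:lin} computes the derivative of $\Hlam$ at the regular class. Sections \ref{sec:sign}, \ref{sec:smooth} and \ref{sec:hex} prove the theorems. Section \ref{sec:further} collects some remaining questions.

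\section{Basic definitions}\label{sec:basic}

\subsection{A formula for the heat maps}
We require any four consecutive vertices of a polygon to be in general position. Then $\mathfrak P_n$ is a Zariski open subset of $(\RR P^2)^{n-4}$. A polygon is \emph{convex} if it is strictly convex in some affine patch. We label vertices by integers $j$ and edges by half-integers $e$.

As in \cite{OST}, we encode a polygon by a difference equation. Lift the vertices to vectors $v_j\in\RR^3$, and write $[ijk]=\det(v_i,v_j,v_k)$. Each edge carries a relation
\begin{equation}\label{eq:rel}
a_ev_{e-3/2}-b_ev_{e-1/2}+c_ev_{e+1/2}-d_ev_{e+3/2}=0,
\end{equation}
which is unique up to scale. For $e=3/2$, its coefficients are $[123]$, $[023]$, $[013]$, $[012]$. Put $\mu=1-\lambda$ and $\nu=1+\lambda$. The vertices of the image under $\Hlam$ are
\begin{equation}\label{eq:map}
v'_e=\nu\,(b_ev_{e-1/2}+c_ev_{e+1/2})+\mu\,(a_ev_{e-3/2}+d_ev_{e+3/2}).
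\end{equation}
Indeed, this point does not depend on the lifts, and for the square in the introduction it is $[\lambda:0:1]$. To obtain a self-map of $\mathfrak P_n$, we shift the new labels by a fixed half-integer. The choice of shift will not matter.

\subsection{Flag invariants}
Up to indexing, the flag invariants of \cite{S1} and \cite{Le} are
\begin{equation}\label{eq:flag}
x_e=\frac{a_ec_{e-1}}{b_eb_{e-1}},\qquad y_e=\frac{d_eb_{e+1}}{c_ec_{e+1}}.
\end{equation}
For a convex polygon they lie in $(0,1)$. We can rescale the lifts, not necessarily periodically, so that \eqref{eq:rel} becomes
\begin{equation}\label{eq:canon}
x_ev_{e-3/2}-v_{e-1/2}+v_{e+1/2}-y_ev_{e+3/2}=0.
\end{equation}
We call such lifts \emph{canonical}. This recurrence recovers the class of the polygon from its invariants. All these formulas also make sense for infinite polygons, and each invariant of the image is a rational function of boundedly many neighboring invariants.

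Let $0\le\alpha\le2\pi/5$, and put
\[ t=2\cos\alpha,\qquad x=\frac1{1+t}, \]
\[ D(\theta)=\sin\frac\theta2-x\sin\frac{3\theta}2,\qquad L(\theta)=\nu\cos\frac\theta2+\mu x\cos\frac{3\theta}2. \]
If $x_e=y_e=x$ for all $e$, then the characteristic roots of \eqref{eq:canon} are $\exp(i\theta)$ with $\theta=0,\pm\alpha$. For $\alpha=2\pi/n$ this is the regular $n$-gon. For $\alpha=0$ it is the polygon with vertices $(j,j^2)$.

Whenever $x_e$ and $y_e$ are both constant, we have $v_j=g^jv_0$ for a linear map $g$, and \eqref{eq:map} applies a Laurent polynomial in $g$ to the polygon. In the examples above this linear map is invertible, since $L(0)=\nu+\mu x$ and $L(\pm\alpha)=2(1-\mu x)\cos(\alpha/2)$ are positive for $\lambda>0$. Hence, near these examples, $\Hlam$ is analytic in the invariants and fixes all constant sequences.

\section{The derivative at the regular class}\label{sec:lin}

\subsection{Fourier modes}
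We perturb the constant sequence $x_e=y_e=x$ by
\begin{equation}\label{eq:mode}
\delta x_e=x(p+iq)\exp(i\omega e),\qquad \delta y_e=x(p-iq)\exp(i\omega e).
\end{equation}
To first order, the image is perturbed in the same way, with amplitudes $(p',q')=M(\omega)(p,q)$. Write
\[ \co=\cos\frac\omega2,\quad \si=\sin\frac\omega2,\quad \ell=\nu+\mu x,\quad G=1+x-4x\co^2. \]

\begin{lem}\label{lem:M}
The matrix $M(\omega)$ is given by
\begin{equation}\label{eq:M}
p'=\co p+\frac{1-\nu x}{1-\mu x}\,\si q+4x\co\si^2\kappa,\qquad
q'=\Big(1-\frac{4\mu x\si^2}{\ell}\Big)\co q-\si G\Big(\frac{\mu p}\ell+\kappa\Big),
\end{equation}
where
\[ \kappa=\frac{\big((1+\mu x)\ell-\mu(1+\nu x)G\big)p-4\mu x(1+\nu x)\co\si q}{(1+x)(1-\mu x)\ell}. \]
\end{lem}

\begin{proof}
By continuity, we may assume that $\alpha>0$ and that $\omega$ is generic. Put
\[ \dot D(\theta)=x\Big(q\cos\frac{3\theta}2-p\sin\frac{3\theta}2\Big),\qquad
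\dot L(\theta)=\mu x\Big(p\cos\frac{3\theta}2+q\sin\frac{3\theta}2\Big), \]
and define $\dot D'$ in the same way from $(p',q')$. In a suitable complex basis, the coordinates of $v_j$ are $\exp(i\theta j)$ with $\theta=0,\pm\alpha$. By \eqref{eq:canon}, the perturbation multiplies them by $1+\epsilon(\theta)\exp(i\omega j)$, where
\begin{equation}\label{eq:eps}
\dot D(\theta)+D(\theta+\omega)\epsilon(\theta)=0.
\end{equation}
By \eqref{eq:map}, the corresponding coefficient for the image is $(L(\theta+\omega)\epsilon(\theta)+\dot L(\theta))/L(\theta)$. Making the new lifts canonical adds to this a number independent of $\theta$, which we call $x\kappa$. So \eqref{eq:eps} for the image reads
\begin{equation}\label{eq:three}
L(\theta)\dot D'(\theta)=L(\theta+\omega)\dot D(\theta)-D(\theta+\omega)\big(\dot L(\theta)+x\kappa L(\theta)\big),\qquad \theta=0,\pm\alpha.
\end{equation}
These are three linear equations for $p',q',\kappa$. We expand them using
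\[ x\sin\frac{3\alpha}2=\sin\frac\alpha2,\qquad x\cos\frac{3\alpha}2=(1-2x)\cos\frac\alpha2,\qquad \tan^2\frac\alpha2=\frac{3x-1}{1+x}. \]
The equation for $\theta=0$ is the formula for $q'$. The difference of the other two is the formula for $p'$. Their sum, after $q'$ is eliminated, is the formula for $\kappa$.
\end{proof}

Set $u=2\cos(\omega/2)$, $A=t+2+\lambda t$ and $B=t+\lambda$. From \eqref{eq:M} we obtain
\begin{align}
\tr M&=u+\frac{u(4-u^2)\big(\lambda^2+(t^2+t-2)\lambda+t+2\big)}{(t+2)AB},\label{eq:tr}\\
1-\det M&=\frac{\lambda(4-u^2)(t+2-u^2)\big(t+u^2+\lambda(t^2+t+1-u^2)\big)}{(t+2)AB^2}.\label{eq:det}
\end{align}
Hence the value at $1$ of the characteristic polynomial of $M$ is
\begin{equation}\label{eq:chi}
1-\tr M+\det M=\frac{(2-u)(t-u)}{(t+2)AB^2}\,W(\lambda,t,u),
\end{equation}
where
\begin{align*}
W={}&(t+u+2)(\lambda^3+t^2+2t)+\lambda(t+1)^2(t+2-2u-u^2)\\
&+\lambda(\lambda-1)\big(u^4+(t+2)u^3-3u^2-(t^2+5t+8)u-t-2\big).
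\end{align*}

\begin{lem}\label{lem:jury}
Let $\lambda>0$, $1\le t\le2$ and $0\le u<t$. If $W>0$, then both eigenvalues of $M$ have modulus less than $1$. If $W<0$, then $M$ has a real eigenvalue greater than $1$.
\end{lem}

\begin{proof}
The second claim follows from \eqref{eq:chi}. For the first, note that $u^2<t^2\le t+2$. So \eqref{eq:tr} and \eqref{eq:det} give $\tr M\ge0$ and $\det M<1$. With \eqref{eq:chi} we get $|\tr M|<1+\det M<2$, which is the stability criterion for a real $2\times2$ matrix.
\end{proof}

\subsection{Closed polygons}

\begin{lem}\label{lem:spec}
Let $n\ge5$, $\alpha=2\pi/n$ and $\lambda>0$. Up to factors of modulus $1$, the eigenvalues of $d\Hlam(\Preg)$ are those of $M(m\alpha)$ for $3\le m\le n/2$, together with the number $\det M(2\alpha)$. This number lies in $(-1,1)$.
\end{lem}

\begin{proof}
The complexified deformations of the regular $n$-gon split into the frequencies $\omega=m\alpha$, $m\in\ZZ/n$. Each frequency contributes two dimensions, namely the three numbers $\epsilon(\theta)$ modulo a common constant. The infinitesimal projective transformations fill the frequencies $0$ and $\pm\alpha$, and one dimension in each of the frequencies $\pm2\alpha$. The quotient embeds in the space of perturbations \eqref{eq:mode}. Therefore the tangent space of $\mathfrak P_n$ consists of the whole $(p,q)$-plane for $3\le m\le n-3$, and of a line for $m=\pm2$. The frequencies $m\alpha$ and $-m\alpha$ are complex conjugate, and relabeling only contributes factors of modulus $1$.

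For $m=2$, equation \eqref{eq:eps} shows that the line is $\dot D(-\alpha)=0$, and \eqref{eq:three} gives $\dot D'(-\alpha)=\dot D(-\alpha)$. So $M(2\alpha)$ acts as the identity modulo this line, and its eigenvalue on the line is its determinant. Here $u=t$, and \eqref{eq:det} becomes
\[ 1-\det M(2\alpha)=\frac{\lambda(2-t)^2(1+t)^2}{AB}. \]
This lies in $(0,2)$, because $(2-t)(1+t)\le9/4$ and $AB\ge\lambda(t^2+t+2)\ge3\lambda$.
\end{proof}

\section{Proofs of Theorems \ref{thm:false} and \ref{thm:local}}\label{sec:sign}

Put $a=2-t$, $b=2-u$ and $h=\lambda-2$. Then $W=Q_0+Q_1h+Q_2h^2+Q_3h^3$, with
\begin{align*}
Q_0&=2b^2(6-b)^2-2ab(30-b^2)+a^2(12+13b-2b^2-3a),\\
Q_1&=-96b+126b^2-36b^3+3b^4+a(36-27b-12b^2+3b^3)\\
&\qquad+a^2(-4+9b-b^2-a),\\
Q_2&=24-52b+45b^2-12b^3+b^4+a(5+3b-6b^2+b^3)-a^2(2-b),\\
Q_3&=6-a-b.
\end{align*}
The terms of lowest degree in $(a,b,h)$ add up to $12(2h-2b+a)(h-3b+a)$. This quadratic form is indefinite, which is the source of the instability.

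For the frequency $m=3$ of the regular $n$-gon, $n\ge6$, we have
\begin{equation}\label{eq:ratio}
\frac ab=\frac{2+z}{(1+z)^2}\in\Big[\frac49,\frac12\Big],\qquad z=2\cos\frac\pi n.
\end{equation}
Since $b$ increases with $m$, all the frequencies $3\le m\le n/2$ satisfy
\begin{equation}\label{eq:domain}
0<b\le2,\qquad 0\le a\le b/2.
\end{equation}
Lemma \ref{lem:jury} applies throughout this region.

\subsection{The stable parameters}

\begin{lem}\label{lem:pos}
Assume \eqref{eq:domain} and $\lambda>0$. Then $W>0$ in each of the following cases:
\begin{itemize}
\item[(i)] $\lambda\le2$;
\item[(ii)] $b\ge1/2$;
\item[(iii)] $(a,b)$ comes from $m=3$ and $14\le n\le17$;
\item[(iv)] $\lambda\ge3$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $W_0=(t+u+2)(t^2+2t)>0$ be the value of $W$ at $\lambda=0$. The derivative there is
\[ W_1=-(t+u+2)u^3-(t^2+2t-2)u^2+(6+t-t^2)u+(t+2)(t^2+2t+2). \]
Since $u^3\le t^2+2t$ and $u^2\le t+2$, we have $W_1\ge-W_0$. Next, $a\le b/2$ gives $Q_0\ge b^2(42-24b+3b^2)>0$ and
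\begin{align*}
3Q_0-2Q_1&=192b-36b^2-a(72+126b-24b^2)+a^2(44+21b-4b^2-7a)\\
&\ge b(156-99b+12b^2)>0.
\end{align*}
The claim now follows from the identity
\[ 8W=W_0(2-\lambda)^3+(3W_0+2W_1)\lambda(2-\lambda)^2+(3Q_0-2Q_1)\lambda^2(2-\lambda)+Q_0\lambda^3. \]

(ii) and (iii). By (i) we may assume $h\ge0$. If $b\ge1/2$, the last terms of $Q_0$ and $Q_1$ are nonnegative, and we discard them. What remains of $W$ is concave in $a$, so it suffices to treat $a=0$ and $a=b/2$. For $a=b/2$, the remaining coefficients are
\begin{gather*}
42b^2-24b^3+3b^4,\qquad -78b+\tfrac{225}2b^2-42b^3+\tfrac92b^4,\\
24-\tfrac{99}2b+46b^2-\tfrac{59}4b^3+\tfrac32b^4,\qquad 6-\tfrac32b.
\end{gather*}
For both values of $a$, the minima on $[1/2,2]$ of the first two coefficients occur at $b=1/2$. The third has a single critical point in this interval, a minimum lying in $(0.82,0.84)$. This gives the first two rows of the following table of lower bounds. The other rows come from evaluating the $Q_i$ in case (iii).
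\[
\begin{array}{c|cccc}
 & q_0 & q_1 & q_2 & q_3\\ \hline
a=0 & 15 & -21 & 5.4 & 4\\
a=b/2 & 7.6 & -16 & 6.8 & 3\\
n=14 & 7.28 & -16.41 & 9.89 & 5.36\\
n=15 & 5.74 & -16.09 & 10.92 & 5.44\\
n=16 & 4.58 & -15.51 & 11.91 & 5.51\\
n=17 & 3.69 & -14.79 & 12.84 & 5.56
\end{array}
\]
Every row satisfies $(q_1-q_3/4)^2<4q_0(q_2+q_3)$. Since $h^3\ge h^2-h/4$, it follows that $\sum q_ih^i>0$ for $h\ge0$.

(iv) By (ii) we may assume $b\le1/2$. Then $Q_1\ge-21$, $Q_2\ge7$ and $Q_3\ge5$, so $W$ increases for $h\ge1$. Its value at $h=1$ is
\begin{multline*}
30-149b+243b^2-72b^3+6b^4+a(40-84b-18b^2+6b^3)\\
+a^2(6+23b-3b^2-4a)\ \ge\ 30-149b+207b^2-\tfrac32,
\end{multline*}
and the last quadratic has no real root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemmas \ref{lem:jury} and \ref{lem:spec}, we need $W>0$ for $3\le m\le n/2$. If $\lambda\notin(2,3)$, this is Lemma \ref{lem:pos} (i) or (iv). If $n\le17$, then $b<1/2$ happens only for $m=3$ and $n\ge14$, so (ii) or (iii) applies.
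\end{proof}

\subsection{The unstable parameters}
The next lemma is a standard consequence of stable manifold theory when the map is dominant. We give a proof without that assumption, since $\Hlam$ need not be dominant: on pentagons it is constant for two values of $\lambda$ \cite{Le}.

\begin{lem}\label{lem:null}
Let $f$ be a rational self-map of $\mathfrak P_n$ which is regular at a fixed point $P_0$. If $df(P_0)$ has an eigenvalue of modulus greater than $1$, then the set of points whose orbits converge to $P_0$ has measure zero.
\end{lem}

\begin{proof}
In a chart at $P_0$, split the space as $E^+\oplus E^0$, according to the eigenvalues of modulus $>1$ and $\le1$. Choose adapted norms, and consider the open cone $\mathcal K=\{|v^0|<|v^+|\}$. In a small closed ball about $P_0$, the map $f$ preserves the relation $P-P'\in\mathcal K$, and for such pairs it expands $|(P-P')^+|$ by a definite factor. Let $Z$ be the set of points whose orbits never leave the ball. Then no two points of $Z$ differ by a vector of $\mathcal K$.

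The generic rank of $df^k$ is non-increasing in $k$, so it has a constant value $r$ for $k\ge l$, say. For almost every $P$, the rank of $df^k(P)$ equals $r$ for all $k\ge l$. Suppose that the orbit of such a $P$ converges to $P_0$. The image of $df^{k+l}(P)$ lies in the image of $df^l(f^k(P))$, which has dimension at most $r$. So the two images coincide. For large $k$ they meet $\mathcal K$, because the image of $df^l(P_0)$ contains $E^+$.

Thus, for some $k$, we have $f^{k+l}(P)\in Z$ and $df^{k+l}(P)w\in\mathcal K$ for some vector $w$. In a small neighborhood of $P$, every line parallel to $w$ then meets $(f^{k+l})^{-1}(Z)$ at most once. By Fubini's theorem, this preimage has measure zero in that neighborhood. Countably many such null sets cover all the points $P$ under consideration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}]
Let $U_n$ be the set of $\lambda>0$ such that $W<0$ for some frequency $3\le m\le n/2$. It is open, and it lies in $(2,3)$ by Lemma \ref{lem:pos}. For $\lambda\in U_n$, Lemmas \ref{lem:jury}, \ref{lem:spec} and \ref{lem:null} show that almost no orbit converges to $\Preg$.

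Let $n\ge18$, $m=3$ and $\lambda=5-3\cos(3\pi/n)$, so that $h=3b/2$. Then $b\le2-\sqrt3<0.268$, and $r=a/b$ lies in $[4/9,\,0.451]$ by \eqref{eq:ratio}. Substituting, we find
\begin{align*}
8W/b^2={}&-144-48r+96r^2+(546-234r+56r^2-24r^3)\,b\\
&+(367-101r+56r^2-12r^3)\,b^2-(180+72r-6r^2)\,b^3+18(1+r)\,b^4\\
\le{}&-146+451b+333b^2<0.
\end{align*}
Hence $\lambda\in U_n$.

Finally, fix $\lambda\in(2,5/2]$. At the point $a=0$, $b=h/2\le1/4$, we have
\[ W/b^2=-24+68b+102b^2-42b^3+4b^4<0. \]
As $n\to\infty$, we can choose $m$ so that $(a,b)$ tends to this point. So $\lambda\in U_n$ for all large $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

We use the coordinates
\[ \zeta_e=(\log3x_e,\log3y_e)=(\sigma_e+\tau_e,\ \sigma_e-\tau_e). \]
A prime denotes the image under $\Hlam$. We write $\nabla\zeta_e=\zeta_{e+1}-\zeta_e$, and $\|\cdot\|$ for the $\ell^2$ norm over one period. The letters $c$ and $C$ denote positive constants independent of $n$. Let
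\[ \EE=-\sum_e\log(9x_ey_e)=-2\sum_e\sigma_e. \]
The proofs for convex pentagons in \cite{S1} and \cite{Le} rest on the monotonicity of the product of the flag invariants, that is, of $\EE$. For large $n$ we will add correction terms to $\EE$.

\subsection{A lower bound from convexity}
We first make a substitution in the spirit of the Miura transformation. Suppose that consecutive vertices $(X_j,Y_j)$, with $X_j$ increasing, lie on the graph of a strictly convex function. Let $w_{2j+1}=X_{j+1}-X_j$, and let $w_{2j}$ be the increase of the slope of the polygon at the vertex $j$. Put
\[ \rho_i=w_{i+1}/w_{i-1},\qquad N_i=1+\rho_i+1/\rho_{i+1}. \]
Then $[012]=w_1w_2w_3$, $[013]=w_1w_2w_5N_3$ and $[023]=w_1w_4w_5N_2$. If we list the flag invariants as $z_{2j}=x_{j+1/2}$ and $z_{2j+1}=y_{j-1/2}$, then \eqref{eq:flag} gives
\begin{equation}\label{eq:miura}
z_i=\frac{\rho_i}{\rho_{i-1}}\cdot\frac{N_{i-1}}{N_{i-2}N_i}.
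\end{equation}
Set $\xi_i=\log3z_i$ and $k_i=\log\rho_i$, and define
\[ m_i=\frac{k_i+k_{i+1}}3,\qquad \vartheta_i=\log\frac{N_i}3-\frac{k_i-k_{i+1}}3. \]
The number $\vartheta_i$ is the logarithm of the ratio of the arithmetic and geometric means of $1,\rho_i,1/\rho_{i+1}$. So it is comparable to $k_i^2+k_{i+1}^2$ as long as $k$ is bounded. Equation \eqref{eq:miura} becomes
\begin{equation}\label{eq:xi}
\xi_i=m_i-m_{i-2}-(\vartheta_i-\vartheta_{i-1}+\vartheta_{i-2}).
\end{equation}

\begin{lem}\label{lem:coer}
For every $K\ge1$ there is $C_K$ such that every convex $n$-gon with $n\ge100$ and $\|\zeta\|_\infty\le1/(6K)$ satisfies
\[ \EE\ge K\|\zeta\|^2-C_K\|\nabla\zeta\|^2-C_K/n. \]
\end{lem}

\begin{proof}
Fix two smooth nonnegative functions on $\RR/\ZZ$ whose squares add up to $1$, each vanishing on an arc of length $1/4$. Let $\psi$ be one of them, and put $\psi_i=\psi(i/2n)$. Choose a side of the polygon in the middle of the arc where $\psi$ vanishes. Send its line to infinity, with one of its endpoints in the vertical direction. After reflecting the axes if necessary, the other vertices lie on a convex graph. So \eqref{eq:xi} holds on and near the support of $\psi_i$. There, \eqref{eq:miura} gives
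\[ z_iz_{i+1}=\frac{\rho_{i+1}}{\rho_{i-1}N_{i-2}N_{i+1}}\le\min(\rho_{i+1},1/\rho_{i-1}). \]
Hence $k$ is bounded by an absolute constant, and $|m_i|+\vartheta_i\le C\sqrt{\vartheta_i}$.

Multiply \eqref{eq:xi} by $\chi_i=\psi_i^2(1+K\xi_i)$ and sum by parts:
\[ -\sum_i\chi_i\xi_i=\sum_i\Big(\vartheta_i(\chi_i-\chi_{i+1}+\chi_{i+2})+m_i(\chi_{i+2}-\chi_i)\Big). \]
We have $K|\xi_i|\le1/6$, and neighboring values of $\psi_i^2$ differ by $O(\psi_i/n+1/n^2)$. So the $i$-th term on the right is at least
\[ \tfrac12\psi_i^2\vartheta_i-C\psi_i\sqrt{\vartheta_i}\,\Big(K|\xi_{i+2}-\xi_i|+\frac1n\Big)-\frac C{n^2}
\ \ge\ -C'\Big(K^2|\xi_{i+2}-\xi_i|^2+\frac1{n^2}\Big). \]
When we add the inequalities for the two choices of $\psi$, the left side becomes $\EE-K\|\zeta\|^2$.
\end{proof}

\subsection{A Lyapunov function}
Fix $\lambda\in(0,2)\cup[3,\infty)$, and put $\beta=(2-\lambda)/(2+\lambda)\ne0$. In this subsection $M(\omega)$ is the matrix of Lemma \ref{lem:M} for $t=2$. The mode \eqref{eq:mode} is $(\sigma_e,\tau_e)=(p,iq)\exp(i\omega e)$. By Lemmas \ref{lem:jury} and \ref{lem:pos}, the spectral radius of $M(\omega)$ is less than $1$ for $0<|\omega|\le\pi$. As $\omega\to0$, formulas \eqref{eq:M}, \eqref{eq:tr} and \eqref{eq:det} give
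\begin{equation}\label{eq:small}
M=\begin{pmatrix}1&\beta\omega/2\\0&1\end{pmatrix}+O(\omega^2),
\end{equation}
\begin{equation}\label{eq:small2}
1-\det M\sim\frac{3\lambda\,\omega^4}{8(2+\lambda)^2},\qquad (\tr M)^2-4\det M\sim-\frac{3\beta^2\omega^4}{16}.
\end{equation}

\begin{lem}\label{lem:lyap}
There are $\epsilon>0$, independent of $n$, and a function $\Phi$ of $n$-periodic sequences with $\|\zeta\|_\infty\le\epsilon$, such that:
\begin{itemize}
\item[(i)] $|\Phi-\EE|\le C\|\zeta\|^2$;
\item[(ii)] $\Phi(\zeta')\le\Phi(\zeta)-c\|\nabla\zeta\|^2$ whenever both sides are defined;
\item[(iii)] $\Phi\ge\|\zeta\|^2-C/n$ for convex $n$-gons with $n\ge100$.
\end{itemize}
\end{lem}

The proof borrows two ideas from the theory of conservation laws: the entropy functions of Lax \cite{La}, and the compensating terms of Shizuta and Kawashima \cite{SK}.

\begin{proof}
Call a functional \emph{good} if it is a sum over $e$ of a quadratic form in finitely many differences $\nabla\zeta_{e+s}$, whose coefficients are fixed smooth functions of finitely many $\zeta_{e+s}$. Freezing these coefficients at $\zeta=0$ changes a good functional by $O(\|\zeta\|_\infty\|\nabla\zeta\|^2)$. On the modes of frequency $\omega$, the frozen form is given by a Hermitian $2\times2$ matrix, which we call the \emph{symbol}. The symbol has the form $\omega^2Q+O(\omega^3)$ with $Q$ constant. Write $\Delta\Phi=\Phi(\zeta')-\Phi(\zeta)$. For (ii), it suffices to make $\Delta\Phi$ good with symbol at most $-c\omega^2I$ on $[-\pi,\pi]$, and then to take $\epsilon$ small.

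\emph{Step 1: removing the terms linear in $\nabla\zeta$.}
Constant sequences are fixed. So, up to terms quadratic in the differences,
\[ \zeta'_{e+1/2}=\tfrac12(\zeta_e+\zeta_{e+1})+\sum_sJ_s(\zeta_e)\nabla\zeta_{e+s}, \]
with finitely many analytic matrices $J_s$. Let $J=\sum_sJ_s$. By \eqref{eq:small}, $J(0)$ sends $(\sigma,\tau)$ to $(-\beta\tau/2,0)$.

Let $\eta(\sigma,\tau)$ be smooth, and put $\Phi_0=\sum_e\eta(\zeta_e)$. By Taylor's formula and shifts of the summation index, $\Delta\Phi_0$ differs by a good functional from
\[ \sum_e d\eta(\zeta_e)J(\zeta_e)\nabla\zeta_e. \]
If the one-form $d\eta\circ J$ is closed, then it has a primitive near $0$, and this sum telescopes up to a good functional. Closedness is a linear second order equation for $\eta$ with analytic coefficients. Up to sign, the coefficient of $\eta_{\sigma\sigma}$ at the origin is $\beta/2\ne0$. The Cauchy--Kovalevskaya theorem gives a solution near the origin with $\eta=0$ and $\eta_\sigma=-2$ on the line $\sigma=0$. For this $\eta$, we have $\Phi_0=\EE+O(\|\zeta\|^2)$, and $\Delta\Phi_0$ is good. Let $\omega^2Q+O(\omega^3)$ be its symbol.

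\emph{Step 2: the entry $Q_{11}$ is negative.}
Let $N$ be large and $\omega=2\pi/N$. Consider infinite convex graphs whose sequence $w_i$ is $2N$-periodic and nearly constant. Up to affine maps, they are parametrized by the small $2N$-periodic sequences $k$ whose even terms and odd terms both have sum zero. Such a graph is invariant under a map $(X,Y)\mapsto(X+X_0,\,Y+sX+Y_0)$ which shifts the labels by $N$, and so is its image under $\Hlam$. Thus $\Hlam$ acts smoothly on the variable $k$, and it fixes $k=0$.

By \eqref{eq:xi}, we have $\EE=\sum\vartheta_i\ge c\|k\|^2$, and $\xi_i=m_i-m_{i-2}$ to first order. This linear map identifies the space of $k$ with the space of sequences $\zeta$ of mean zero. On the modes of frequency $\omega$ it satisfies $\|\zeta\|\le C\omega\|k\|$. Therefore $k=0$ is a critical point of $\Phi_0$, and for large $N$ the quadratic part $\Psi$ of $\Phi_0$ satisfies $\Psi\ge c\omega^{-2}\|\zeta\|^2$ on these modes. Because the point is critical, the quadratic part of $\Delta\Phi_0$ is $\Psi\circ d\Hlam-\Psi$.

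By \eqref{eq:small2}, the eigenvalues of $M(\omega)$ are complex conjugate, so their squared modulus is $\det M$. On an eigenvector, the quadratic part of $\Delta\Phi_0$ is therefore
\[ (\det M-1)\Psi\le-c\omega^2\|\zeta\|^2. \]
The eigenvalues are $1+O(\omega^2)$, so by \eqref{eq:small} the eigenvectors have $|q|\le C\omega|p|$. Letting $N\to\infty$, we get $Q_{11}<0$.

\emph{Step 3: quadratic corrections.}
Let $T$ be a translation invariant quadratic form of finite range, whose matrix $T(\omega)$ vanishes at $\omega=0$. Then $\Delta T=T(\zeta'+\zeta,\zeta'-\zeta)$ is good, with symbol $M^*TM-T$. We use two such forms.

The first is $T_1=\sum_e\tau_e(\sigma_{e+1}-\sigma_{e-1})$, which equals $2\sin\omega\operatorname{Re}(p\bar q)$ on a mode. By \eqref{eq:small}, the symbol of $\Delta T_1$ is $\beta\omega^2|q|^2+O(\omega^3)$. Put $\Phi_1=\Phi_0-R_1\beta T_1$ with $R_1$ large. Since $Q_{11}<0$, the symbol of $\Delta\Phi_1$ is at most $-c\omega^2I$ for $\omega$ near $0$.

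For $0<|\omega|\le\pi$, the equation $X-M^*XM=I$ has the unique solution $X=\sum_{j\ge0}M^{*j}M^j\ge I$. The entries of $M$ are odd polynomials in $(\co,\si)$, so the coefficients of this linear system are real trigonometric polynomials in $\omega$. Let $d(\omega)$ be the square of its determinant, multiplied by $\sin^2(\omega/2)$. By Cramer's rule, $d\cdot X$ is a trigonometric polynomial which vanishes at $0$. It defines our second form $T_2$. We have $T_2\ge dI$ and $M^*T_2M-T_2=-dI$, where $d>0$ for $0<|\omega|\le\pi$.

Put $\Phi=\Phi_1+R_2T_2$. Then (i) holds. For large $R_2$, the symbol of $\Delta\Phi$ is at most $-c\omega^2I$ on all of $[-\pi,\pi]$, which gives (ii).

For (iii), write $\Phi_1\ge\EE-C_1\|\zeta\|^2$ and apply Lemma \ref{lem:coer} with $K=C_1+2$. This choice does not depend on $R_2$. Comparing Fourier modes, we see that $R_2T_2+\|\zeta\|^2\ge C_K\|\nabla\zeta\|^2$ for large $R_2$. We fix such an $R_2$ and then choose $\epsilon$. This gives (iii).
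\end{proof}

\subsection{Convergence}
Choose $\epsilon_1\in(0,\epsilon]$ so that $\|\zeta\|_\infty\le\epsilon_1$ implies $\|\zeta'\|_\infty\le\epsilon$. Let $P$ satisfy the hypothesis of Theorem \ref{thm:smooth}, and let $\zeta^k$ be the coordinates of $\Hlam^k(P)$. For small $\delta$ we have $\|\zeta^0\|_\infty\le\epsilon_1$ and $\Phi(\zeta^0)\le C\delta$. All the iterates are convex. If $\|\zeta^j\|_\infty\le\epsilon_1$ for all $j<k$, then Lemma \ref{lem:lyap} gives
\[ \|\zeta^k\|^2\le\Phi(\zeta^k)+C/n\le C\delta+C/n\le\epsilon_1^2, \]
provided that $\delta$ is small and $n_0$ is large. By induction, this holds for all $k$. So $\Phi$ is bounded below along the orbit, and Lemma \ref{lem:lyap} (ii) gives $\nabla\zeta^k\to0$. Hence every limit point of $\zeta^k$ is a constant sequence.

Normalize the canonical lifts so that $v_0,v_1,v_2$ is the standard basis. By \eqref{eq:canon}, a limit point of $\zeta^k$ is then represented by a closed $n$-gon with constant invariants, which satisfies $[ijl]\ge0$ for $0\le i<j<l<n$. The projective map which shifts its vertices has finite order, so it is conjugate to a rotation. After a linear change of coordinates of positive determinant, we get $v_j=(\cos j\varphi,\sin j\varphi,1)$, with $\varphi=2\pi m/n$ and $1\le m<n/2$. If $m\ge2$, the least $j$ with $j\varphi>2\pi$ satisfies $2<j<n$ and $[02j]<0$. Therefore $m=1$. Thus $\Hlam^k(P)\to\Preg$, and the rate is exponential by Theorem \ref{thm:local}.

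Finally, let $\gamma$ be a curve as in the theorem. The determinant of three nearby points $\gamma(s_1),\gamma(s_2),\gamma(s_3)$ is $\prod_{i<j}(s_j-s_i)$ times a smooth, symmetric, nonvanishing function of $(s_1,s_2,s_3)$. Consider
\[ x_{5/2}=\frac{[234][013]}{[134][023]},\qquad y_{3/2}=\frac{[012][134]}{[013][124]}. \]
In each ratio, the Vandermonde factors contribute $1/3$. The indices in the numerator and in the denominator have the same sum, so the terms of order $1/n$ cancel. Hence all flag invariants of the polygon $\gamma(j/n)$ equal $1/3+O(n^{-2})$, and the hypothesis holds for large $n$. \qed

\section{The case of hexagons}\label{sec:hex}

In this section $\lambda=1$ and $n=6$. At a vertex $j$, the subscripts $\pm$ refer to the edges $j\pm1/2$. We study $E=\prod_ex_ey_e$, the function which Schwartz used for pentagons.

\subsection{The change of $E$}
For canonical lifts, \eqref{eq:map} is the midpoint map $v'_e=v_{e-1/2}+v_{e+1/2}$, up to a factor $2$. Put
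\[ s_e=2+x_e+y_e,\qquad g_j=\frac{x_--y_-}{2s_-}-\frac{x_+-y_+}{2s_+}. \]
Note that $\sum_jg_j=0$. Divide \eqref{eq:canon} by $s_e$ and add the results for $e=j\pm1/2$. This gives
\begin{equation}\label{eq:newrel}
\frac{x_-}{s_-}v'_{j-3/2}-\Big(\frac1{s_+}+g_j\Big)v'_{j-1/2}+\Big(\frac1{s_-}+g_j\Big)v'_{j+1/2}-\frac{y_+}{s_+}v'_{j+3/2}=0.
\end{equation}
By \eqref{eq:flag}, $E=\prod a_ed_e/(b_ec_e)$. Therefore the value $E'$ at the image satisfies
\begin{equation}\label{eq:E}
E/E'=\prod_j(1+g_js_-)(1+g_js_+).
\end{equation}

\subsection{The closing conditions}
Put $Y_j=x_{j+1/2}\,y_{j-1/2}$. At the vertex $0$, equation \eqref{eq:canon} gives
\begin{align*}
y_+y_{3/2}\,v_3&=x_+v_{-1}-(1-Y_1)v_0+(1-y_+)v_1,\\
x_-x_{-3/2}\,v_{-3}&=(1-x_-)v_{-1}-(1-Y_{-1})v_0+y_-v_1.
\end{align*}
For a hexagon these two vectors are proportional. So at every vertex $j$ we have
\begin{equation}\label{eq:close}
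x_+y_-=(1-x_-)(1-y_+),\qquad x_+(1-Y_{j-1})=(1-x_-)(1-Y_{j+1}).
\end{equation}
Let $\mathcal X$ be the set of solutions of \eqref{eq:close} in $(0,1)^{12}$. It contains all convex classes. We now use the coordinates
\[ x_e=\tfrac12+\sigma_e+\tau_e,\quad y_e=\tfrac12+\sigma_e-\tau_e,\qquad \epsilon_j=\sigma_-+\sigma_+,\quad \theta_j=\tau_--\tau_+. \]
Then $|\sigma_e|+|\tau_e|<1/2$ and $s_e=3+2\sigma_e$. The first equation in \eqref{eq:close} becomes
\begin{equation}\label{eq:alt}
\sigma_+(\tfrac12-\tau_-)=-\sigma_-(\tfrac12+\tau_+).
\end{equation}
So either $\sigma$ vanishes identically, or its signs alternate. Equation \eqref{eq:alt} also gives
\begin{equation}\label{eq:g}
g_js_-s_+=3\theta_j+\epsilon_j.
\end{equation}
The right side is smaller in modulus than $3-2|\sigma_-|-2|\sigma_+|$, so $|g_js_\pm|<1$. In particular, the formula for $H_1$ given by \eqref{eq:newrel} and \eqref{eq:flag} is continuous on $\mathcal X$.

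\begin{lem}\label{lem:epstheta}
On $\mathcal X$ we have $2|\epsilon_j|\le|\theta_{j+1}-\theta_{j-1}|$. Consequently, $\sum\epsilon_j^2\le\frac34\sum\theta_j^2$.
\end{lem}

\begin{proof}
We may assume $\sigma\ne0$. Put $f_e=|\sigma_e|$. By \eqref{eq:alt}, we can define
\[ r_j=\frac{1/2+\tau_+}{f_+}=\frac{1/2-\tau_-}{f_-}>1, \]
and then $f_{j+1/2}=1/(r_j+r_{j+1})$. We work at the vertex $0$, and let $\varsigma$ be the sign of $\sigma_+$. Then
\[ x_+=(r_0+\varsigma)f_+,\qquad 1-x_-=(r_0+\varsigma)f_-,\qquad
1-Y_{\pm1}=\Big(r_0+\frac{r_{\pm1}r_{\pm2}+1}{r_{\pm1}+r_{\pm2}}\Big)f_\pm. \]
So the second equation in \eqref{eq:close} says that the last fraction has the same value $\Lambda>1$ for both signs. Solving for $r_{\pm2}$, we obtain
\[ \frac12\pm\tau_{\pm3/2}=\frac{r_{\pm1}}{r_{\pm1}+r_{\pm2}}=F(r_{\pm1}),\qquad F(r)=\frac r{r+1}-(\Lambda-1)\frac r{r^2-1}. \]
By symmetry we may assume $r_1\ge r_{-1}$, so that $|\epsilon_0|=f_--f_+$. Since $r/(r^2-1)$ decreases for $r>1$, and $r_0>1$,
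\[ \tau_{3/2}+\tau_{-3/2}=F(r_1)-F(r_{-1})\ge\frac1{r_{-1}+1}-\frac1{r_1+1}\ge f_--f_+=|\epsilon_0|. \]
On the other hand, $\tau_++\tau_-=r_0(f_+-f_-)\le-|\epsilon_0|$. Subtracting gives $\theta_{-1}-\theta_1\ge2|\epsilon_0|$. The last claim follows because the operator $\theta_j\mapsto\theta_{j+1}-\theta_{j-1}$ has norm $\sqrt3$ on $\ell^2(\ZZ/6)$.
\end{proof}

\begin{lem}\label{lem:mono}
On $\mathcal X$ we have $\log(E'/E)\ge\frac1{40}\sum_j\theta_j^2$.
\end{lem}

\begin{proof}
For $|w|<1$ we have $\log(1+w)\le w-0.3w^2$. Using $s_-^2+s_+^2\ge2s_-s_+$ and \eqref{eq:g}, we get
\begin{align*}
\log\big((1+g_js_-)(1+g_js_+)\big)&\le g_j(6+2\epsilon_j)-0.6\,g_j^2s_-s_+\\
&=6g_j+\frac2{s_-s_+}\big(0.7\epsilon_j^2+1.2\epsilon_j\theta_j-2.7\theta_j^2\big)\\
&\le6g_j+\frac2{s_-s_+}\big(1.3\epsilon_j^2-2.1\theta_j^2\big).
\end{align*}
Since $\sigma_-\sigma_+\le0$, we have $6\le s_-s_+\le12$. We sum over $j$, and use \eqref{eq:E} and Lemma \ref{lem:epstheta}:
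\[ \log\frac E{E'}\le2\Big(\frac{1.3}6\cdot\frac34-\frac{2.1}{12}\Big)\sum_j\theta_j^2=-\frac1{40}\sum_j\theta_j^2. \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{thm:hex}}
Along the orbit of a convex hexagon, $E$ does not decrease. So the flag invariants stay away from $0$. By the first equation in \eqref{eq:close}, they also stay away from $1$. Hence the set of limit points of the orbit is a nonempty compact subset of $\mathcal X$. It is mapped into itself, and $E$ is constant on it. By Lemma \ref{lem:mono}, $\theta$ vanishes on this set, and by Lemma \ref{lem:epstheta}, so does $\epsilon$.

At a limit point, therefore, $\tau$ is constant and $\sigma_+=-\sigma_-$. Suppose that $\sigma\ne0$. Then \eqref{eq:alt} forces $\tau=0$, and $g=0$. By \eqref{eq:newrel} and \eqref{eq:flag}, the image has $x'_j=x_-$ and $y'_j=y_+$. So $\tau'_j=\sigma_-$ alternates in sign. This is impossible, because the image is also a limit point.

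Hence $\sigma=0$, and $x_e$ and $y_e$ are constant. The second equation in \eqref{eq:close} gives $x_e=1/2$, and then $y_e=1/2$. These are the invariants of the regular hexagon. So the orbit converges to $\Preg$, and the rate is exponential by Theorem \ref{thm:local}. \qed

\section{Further directions}\label{sec:further}

For $\lambda\in U_n$, convex polygons remain convex, but almost none of them converge to the regular class. We do not know what their orbits approach. The instability appears when an eigenvalue of $M$ passes through $1$, so natural candidates are non-regular convex classes which are fixed by an iterate of $\Hlam$.

It is reasonable to ask whether every convex $n$-gon converges to $\Preg$ when $\lambda\in(0,2]\cup[3,\infty)$. For large $n$ and $\lambda\ne2$, it would suffice to show that every convex orbit enters the region described in Theorem \ref{thm:smooth}. The value $\lambda=2$ is missing from that theorem because the coefficient $\beta$ vanishes there.

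Finally, we have not treated the part of Le's conjecture which concerns $\lambda<0$. The computation in Section \ref{sec:lin} also applies to star-regular polygons wherever its denominators do not vanish, so it can serve as a starting point.

\end{document}
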